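\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\upto}{,\ldots,}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\lex}{\operatorname{lex}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\dimv}{\dim_{\mathrm v}}
\newcommand{\dimr}{\dim_{\mathrm{rat}}}

\begin{document}

\title{Monomial orders and the dimension theory of arbitrary rings}
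\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemper and Trung proved that a Noetherian ring $R$ has an independent sequence of length $s$ with respect to a monomial preorder exactly when $s \le \dim R$. We remove the Noetherian hypothesis. For every ring and every monomial preorder we characterize independent sequences by valuations, which shows that the optimal bound for their length is the supremum of the rational ranks of the valuations on $R$. For every rational preorder we give a necessary and sufficient condition, in terms of chains of primes, for an independent sequence to exist. The theorems of Lombardi and of Kemper and Yengui are its two extreme cases for orders. For irrational weights, existence is decided by value groups in two variables, but not in three or more. We also answer a question of Kemper and Trung on independent sequences in an ideal.
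\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a nonzero commutative ring with identity, and let $\prec$ be a monomial preorder on $R[X] = R[x_1 \upto x_s]$, that is, a monomial order in which ties are allowed. For $f \neq 0$ let $\ini_\prec(f)$ be the sum of the terms of $f$ whose monomials are minimal. A sequence $a_1 \upto a_s \in R$ is {\em dependent} with respect to $\prec$ if it is a zero of a polynomial $f$ for which $\ini_\prec(f)$ has an invertible coefficient, and {\em independent} if it is not. The purpose of this paper is to decide which rings have an independent sequence.

Lombardi \cite{L} proved that for the lexicographic order these are the rings with $\dim R \ge s$. Kemper and Trung \cite[Theorems 2.7 and 3.5]{KT}, who introduced the above notions, proved that for Noetherian rings the preorder does not matter. If $s \le \dim R$, one sequence is independent for all preorders, and if $s > \dim R$, no sequence is independent for any preorder.

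For other rings the strongest results we know are those of Kemper and Yengui \cite{KY}; see \cite{LNY} for a constructive treatment. Call a preorder {\em rational} if it is given by a rational matrix. They showed that for a rational order the maximal length of an independent sequence lies between $\dim R$ and the valuative dimension $\dimv R$, and that it equals $\dimv R$ if the order is graded. They also showed by examples that the lower bound fails for preorders and that both bounds fail for irrational orders. This leaves the question without an exact answer for all other orders, elimination orders among them, and for all preorders with ties.

Our starting point is a criterion which holds for every ring and every preorder (Theorem \ref{criterion}). For an order, it says that a sequence is independent if and only if some valuation on $R$ arranges the monomials in that sequence as $\prec$ does. It follows that the largest length of an independent sequence, over all preorders, is the supremum $\dimr R$ of the rational ranks of the valuations on $R$. So the second half of the Kemper--Trung theorem holds exactly for the rings with $\dimr R = \dim R$. The first half extends to all rings by means of the arithmetical rank (Theorem \ref{bounds}).

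Our main result answers the question for every rational preorder in terms of prime ideals (Theorem \ref{preorder}). For an order it takes the following form (Theorem \ref{order}). Divide the variables into blocks $B_1 \upto B_k$ according to their order of magnitude. An independent sequence exists if and only if $R$ has a chain of primes $\p_0 \subsetneq \cdots \subsetneq \p_k$ with
\[
\sum_{l=i}^{j} \dimv (R/\p_{l-1})_{\p_l} \ge \rho_{ij} \qquad (1 \le i \le j \le k),
\]
where the $\rho_{ij}$ are the ranks of certain submatrices of the matrix of $\prec$. The case $k = s$ is Lombardi's theorem, and the case $k=1$ is the theorem of Kemper and Yengui. We deduce that no other preorder measures $\dim R$, respectively $\dimv R$, in all rings. We also describe the rings in which all rational preorders measure $\dim R$.

For an irrational order the answer depends on the arithmetic of the weights. One would hope that it can be read off from the value groups of the valuations on $R$. We prove this for two variables, and we disprove it for every larger number of variables (Theorem \ref{two} and Proposition \ref{three}). For irrational preorders in three or more variables our answer therefore remains the one given by Theorem \ref{criterion}.

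Finally, we obtain a new result for Noetherian rings. Kemper and Trung showed that an independent sequence in an ideal $J$ has length at most $\dim R/0:J^\infty$, and asked whether this bound is sharp for every monomial order \cite[Proposition 2.9]{KT}. We prove that it is, and that one sequence serves for all preorders (Theorem \ref{ideal}).

Section 1 contains the valuative criterion. Sections 2 and 3 deal with rational preorders and rational orders, Section 4 with irrational weights, and Section 5 with sequences in an ideal.

\section{Independent sequences and valuations}

In this section we characterize independent sequences by valuations and derive bounds for their length. No ring is assumed to be Noetherian unless we say so, and $s \ge 1$.

By \cite[Theorem 1.2]{KTV}, the monomial preorders of \cite{KT} are the relations
\[
x^m \prec x^{m'} \iff Mm <_{\lex} Mm',
\]
where $M$ is a real matrix with $s$ columns, each of them lexicographically positive. We use the same rule to compare vectors of $\QQ^s$, and we put $N = \{m \in \ZZ^s \mid Mm = 0\}$. The preorder is an order if and only if $N = 0$. It is {\em graded} if the first row of $M$ can be chosen positive.

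Two observations will be used freely. A sequence is independent if its image in a quotient or a localization of $R$ is independent. A sequence which is independent for $\prec$ is also independent for the order obtained by writing the identity matrix below $M$.

We write $\kappa(\p)$ for the residue field at a prime $\p$. A {\em valuation on $R$} consists of a prime $\p$, its {\em support}, and a valuation $v$ of $\kappa(\p)$ which is nonnegative on $R$. Its {\em center} is the prime $\{c \in R \mid v(c) > 0\}$, and its {\em value group} is $\Gamma_v = v(\kappa(\p)^*)$. If $a_1 \upto a_s \notin \p$, then $a^m = a_1^{m_1} \cdots a_s^{m_s} \in \kappa(\p)$ is defined for all $m \in \ZZ^s$.

The following criterion is related to the descriptions of real characters induced by valuations in Bergman \cite{Be} and Bieri and Strebel \cite{BS}. The multiplicative set in its proof is modelled on \cite[proof of Theorem 6]{KY}.

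\begin{theorem} \label{criterion}
Let $\prec$ be a monomial preorder. A sequence $a_1 \upto a_s \in R$ is independent with respect to $\prec$ if and only if there is a valuation $v$ on $R$, with center $\m$, such that all $v(a_i)$ are finite and
\begin{enumerate}
\item $v(a^m) > 0$ for all $m \in \ZZ^s$ with $m \succ 0$,
\item the elements $a^m$, $m \in N$, have value zero, and their residues are linearly independent over $\kappa(\m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $v$ exists. Let $f = \sum c_m x^m$ vanish at $a$, and let $x^n$ be a minimal monomial of $f$. Taking residues in $\sum c_m a^{m-n} = 0$ and using (a) and (b), we get $c_m \in \m$ whenever $m - n \in N$. So no coefficient of $\ini_\prec(f)$ is invertible.

Conversely, suppose that $a$ is independent. Let $C$ consist of $0$ and the coefficients of all $\ini_\prec(f)$ with $f(a) = 0$. As noted for weights in \cite{KT}, this is an ideal. Indeed, let $c$ be the coefficient of a monomial $x^m$ of $\ini_\prec(f)$ and $c'$ that of a monomial $x^{m'}$ of $\ini_\prec(f')$. For $d,d' \in R$, the polynomial $d x^{m'} f + d' x^m f'$ has no monomial smaller than $x^{m+m'}$, and the coefficient of this monomial is $dc + d'c'$. Since $C$ contains no unit, it lies in a prime $\m$.

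Let $S$ be the set of nonzero $f \in R[X]$ with $\ini_\prec(f) \notin \m R[X]$. It is multiplicatively closed because $(R/\m)[X]$ is a domain, and no $f \in S$ vanishes at $a$. Hence there is a prime $\p$ with $f(a) \notin \p$ for all $f \in S$. In particular, $a_i \notin \p$.

Consider the monoid $E = \{m \in \ZZ^s \mid m \succ 0\} \cup N$ and the homomorphisms
\[
\varphi \colon R[E] \to \kappa(\p), \qquad \psi \colon R[E] \to (R/\m)[N].
\]
Here $\varphi(x^m) = a^m$, while $\psi$ reduces the coefficients modulo $\m$ and sends $x^m$ to $0$ for $m \succ 0$. If $\psi(g) \neq 0$, the product of $g$ with a suitable monomial lies in $S$, so $\varphi(g) \ne 0$. Thus $\psi$ factors through $A = \varphi(R[E])$, and we obtain a prime $P$ of $A$ with $A/P \cong (R/\m)[N]$. Choose a valuation ring of $\kappa(\p)$ dominating $A_P$. Its valuation has center $\m$ on $R$ and satisfies (a). It satisfies (b) because $A/P$ embeds into its residue field.
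\end{proof}

For an order, condition (b) is void, and we obtain the following statement.

\begin{cor}
Let $\prec$ be a monomial order. Then $R$ has an independent sequence if and only if the ordered monoid $(\NN^s,\prec)$ embeds into the monoid of finite values $v(c)$, $c \in R$, of some valuation $v$ on $R$.
\end{cor}

Recall that the {\em arithmetical rank} of an ideal is the least number of elements which generate an ideal with the same radical. The next result extends \cite[Proposition 1.7]{KT}. Its proof follows the construction of reductions by Northcott and Rees \cite{NR}.

\begin{prop} \label{ara}
Let $(R,\m)$ be a local ring, and let $I = (a_1 \upto a_s) \subseteq \m$ have arithmetical rank $s$. Then $a_1 \upto a_s$ is independent with respect to every monomial preorder.
\end{prop}

\begin{proof}
Suppose that $f(a) = 0$ and that $f_0 = \ini_\prec(f)$ has an invertible coefficient. On a finite set of monomials, $\prec$ agrees with the comparison of degrees for suitable positive integer weights \cite[Lemma 3.3]{KT}. So we can grade $R[X]$ in such a way that $f_0$ is the homogeneous part of $f$ of least degree. This degree is positive because $I \subseteq \m$.

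The graded ring $(R/\m)[X]/(f_0)$ has dimension $s-1$. Lift a homogeneous system of parameters to homogeneous polynomials $g_1 \upto g_{s-1} \in R[X]$, and put $J = (g_1(a) \upto g_{s-1}(a)) \subseteq I$. Let $I_n$ be the ideal generated by the $a^m$ with $\deg x^m \ge n$. For large $n$, every monomial of degree $n$ lies in $(f_0,g_1 \upto g_{s-1}) + \m R[X]$. As $f_0(a) \in I_{\deg f_0 + 1}$, evaluation at $a$ gives
\[
I_n \subseteq J + I_{n+1} + \m I_n \qquad (n \gg 0).
\]
By iteration, $I_n \subseteq J + I_{n+e} + \m I_n$ for all $e \ge 1$. For $e = \max \deg x_i$ we have $I_{n+e} \subseteq \m I_n$. Since $I_n$ is finitely generated, Nakayama's lemma yields $I_n \subseteq J$. Hence $\sqrt I = \sqrt J$, a contradiction.
\end{proof}

Let $\ar R$ be the supremum of the arithmetical ranks of the proper finitely generated ideals of the rings $R_P$, where $P$ is prime. Let $\dimr R$ be the supremum of the rational ranks $\dim_\QQ (\Gamma_v \otimes \QQ)$ of the valuations on $R$. Recall that $\dimv R$ is the supremum of their ranks.

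\begin{theorem} \label{bounds}
Let $R$ be an arbitrary ring.
\begin{enumerate}
\item If $s \le \ar R$, some sequence of length $s$ is independent with respect to all monomial preorders.
\item All sequences of length $s$ are dependent with respect to all monomial preorders if and only if $s > \dimr R$. The same is true with orders in place of preorders.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) There are a prime $P$ and $a_1 \upto a_n \in P$, $n \ge s$, which generate an ideal of arithmetical rank $n$ in $R_P$. Then $(a_1 \upto a_s)R_P$ has arithmetical rank $s$, and Proposition \ref{ara} applies.

(b) A sequence which is independent for a preorder is independent for an order. Theorem \ref{criterion} then gives a valuation $v$ for which $v(a_1) \upto v(a_s)$ are rationally independent, so $s \le \dimr R$. Conversely, let $v$ have rational rank at least $s$. The finite values of elements of $R$ generate $\Gamma_v$, so $s$ of them, say $v(a_1) \upto v(a_s)$, are rationally independent. Comparing the values $v(a^m)$ defines a monomial order, and $a$ is independent for it by Theorem \ref{criterion}.
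\end{proof}

By (a) and Lombardi's theorem we have $\ar R \le \dim R \le \dimv R \le \dimr R$. If $R$ is Noetherian, then $\ar R \ge \dim R$ by Krull's height theorem, and $\dimr R \le \dim R$ by Abhyankar's inequality \cite[Theorem 1]{A}. In this case Theorem \ref{bounds} becomes the theorem of Kemper and Trung.

\section{Rational monomial preorders}

In this section we decide, for each rational preorder, which rings have an independent sequence. We first introduce the data on the ring and on the preorder which enter the answer.

For primes $\p \subseteq \q$ of $R$, call $b_1 \upto b_n \in \q$ {\em analytically independent for $(\p,\q)$} if every homogeneous polynomial $F$ over $R$ with $F(b) \in \p$ has its coefficients in $\q$. This is analytic independence in the local domain $(R/\p)_\q$. Let $h(\p,\q)$ be the supremum of the lengths of such sequences. Then $h(\p,\q) \ge 1$ if and only if $\p \ne \q$, and $h(\p,\q)$ does not decrease when $\p$ is made smaller or $\q$ larger.

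\begin{lemma} \label{residual}
Let $v$ be a valuation on $R$ with support $\p$ and center $\q \neq \p$. If its residue field has transcendence degree at least $\tau$ over $\kappa(\q)$, then $h(\p,\q) \ge \tau + 1$.
\end{lemma}

\begin{proof}
We may assume that $\p = 0$ and that $\tau$ is finite. Choose $t_1 \upto t_\tau$ of value zero whose residues are algebraically independent over $\kappa(\q)$, and $0 \ne c \in \q$ with all $ct_i \in \q$. If a homogeneous $F$ vanishes at $c, ct_1 \upto ct_\tau$, then $F(1,t_1 \upto t_\tau) = 0$. Taking residues, we see that the coefficients of $F$ lie in $\q$.
\end{proof}

Analytically independent sequences can be joined along a chain of primes.

\begin{lemma} \label{join}
Let $\q_0 \subseteq \cdots \subseteq \q_n$ be primes, and let $b_j = (b_{j,1} \upto b_{j,h_j})$ be analytically independent for $(\q_{j-1},\q_j)$, $j = 1 \upto n$. Let $y_j = (y_{j,1} \upto y_{j,h_j})$ be groups of variables, and let $\prec'$ be a monomial preorder such that for all $j$ and all monomials $g,g'$ in $y_j \upto y_n$,
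\begin{equation} \label{blocks}
\deg_{y_j} g < \deg_{y_j} g' \quad \text{implies} \quad g \prec' g'.
\end{equation}
If $f \neq 0$ and $f(b_1 \upto b_n) \in \q_0$, then the coefficients of $\ini_{\prec'}(f)$ lie in $\q_n$. In particular, $b = (b_1 \upto b_n)$ is independent with respect to $\prec'$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $f = \sum_\mu y_1^\mu f_\mu(y_2 \upto y_n)$, and let $d$ be the least $|\mu|$ with $f_\mu \ne 0$. Evaluate the $f_\mu$, and in each monomial $y_1^\mu$ evaluate $|\mu| - d$ of the factors. This gives a form $F(y_1)$ of degree $d$ with $F(b_1) = f(b) \in \q_0$, whose coefficient at $y_1^\mu$ is congruent to $f_\mu(b_2 \upto b_n)$ modulo $\q_1$. Hence $f_\mu(b_2 \upto b_n) \in \q_1$ for $|\mu| = d$. By induction, the coefficients of $\ini_{\prec'}(f_\mu)$ lie in $\q_n$ for these $\mu$. By \eqref{blocks}, every term of $\ini_{\prec'}(f)$ is $y_1^\mu$ times a term of $\ini_{\prec'}(f_\mu)$ with $|\mu| = d$.
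\end{proof}

Now let $\prec$ be given by a rational matrix $M$. Deleting the rows which depend on earlier ones, we may assume that its rows $w_1 \upto w_r$ are linearly independent. We regard them as linear forms on $\QQ^s$ and put
\[
H_q = \{m \in \QQ^s \mid w_1(m) = \cdots = w_{q-1}(m) = 0\} \qquad (1 \le q \le r+1).
\]
The {\em level} of a vector is the largest $q$ such that it lies in $H_q$. The level of $x_i$ is that of the unit vector $e_i$. Let $F_p$ be the span of the $e_i$ of level at least $p$. Then $F_p \subseteq H_p$ and $F_{r+1} = 0$.

As for any two flags, there is a basis $\B \subset \ZZ^s$ of $\QQ^s$ such that each $F_p$ and each $H_q$ is spanned by a subset of $\B$. For $u \in \B$, let $p(u)$ be the largest $p$ with $u \in F_p$, and let $q(u)$ be the level of $u$. Then $p(u) \le q(u)$, and $p(u)$ is the level of a variable. The family of intervals $[p(u),q(u)]$ depends only on $\prec$, since it is determined by the dimensions of the spaces $F_p \cap H_q$. For each $\ell \le r$ there is exactly one $u_\ell \in \B$ with $q(u_\ell) = \ell$.

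A {\em distribution} for $\prec$ is a map $\sigma \colon \B \to \{1 \upto r\}$ such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $p(u) \le \sigma(u) \le q(u)$ for all $u \in \B$,
\item $\sigma(u_\ell) = \ell$ for every $\ell$ in the image of $\sigma$.
\end{enumerate}

\begin{theorem} \label{preorder}
Let $R$ be an arbitrary ring and $\prec$ a rational monomial preorder. Then $R$ has an independent sequence with respect to $\prec$ if and only if there are a distribution $\sigma$ and primes $\p_0 \subseteq \cdots \subseteq \p_r$ such that
\[
h(\p_{\ell-1},\p_\ell) \ge |\sigma^{-1}(\ell)| \qquad (\ell = 1 \upto r).
\]
\end{theorem}

\begin{proof}
{\em Sufficiency.} Let $\pi_1 < \cdots < \pi_n$ be the values of $\sigma$. Put $h_j = |\sigma^{-1}(\pi_j)|$, $\q_0 = \p_0$ and $\q_j = \p_{\pi_j}$. Then $h(\q_{j-1},\q_j) \ge h_j$, so we can choose a sequence $b = (b_1 \upto b_n)$ as in Lemma \ref{join}. Its length is $s$. We will obtain the desired sequence from $b$ by a monomial substitution, a device used in \cite[Lemma 3]{KY}.

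Let $U_j$ be the span of the $u \in \B$ with $\sigma(u) \ge \pi_j$, and let $U_{n+1} = 0$. By (i), we have $U_j \subseteq H_{\pi_j}$ and $F_{\pi_j+1} \subseteq U_{j+1}$. Hence every $e_i \in U_j \setminus U_{j+1}$ has level $\pi_j$, so that $w_{\pi_j}(e_i) > 0$. The form $w_{\pi_j}$ vanishes on $U_{j+1}$, and by (ii) it does not vanish on $U_j$.

By induction on $j$, we construct linear forms $\lambda_{j,1} \upto \lambda_{j,h_j}$ on $\QQ^s$ with the following properties:
\begin{itemize}
\item they vanish on $U_{j+1}$ and induce a basis of $(U_j/U_{j+1})^*$;
\item their sum equals $w_{\pi_j}$ on $U_j$;
\item they are positive on every $e_i \notin U_{j+1}$.
\end{itemize}
Extend $w = w_{\pi_j}$ to a basis $w, \mu_2 \upto \mu_{h_j}$ of $(U_j/U_{j+1})^*$, and put $\mu_1 = -\mu_2 - \cdots - \mu_{h_j}$. For a small rational $\varepsilon > 0$, the forms $w/h_j + \varepsilon \mu_t$ are a basis with sum $w$, and they are positive on every $e_i \in U_j \setminus U_{j+1}$. Extend them to $\QQ^s$. If $j > 1$, add to each a large multiple of $\lambda_{j-1,1}$, which vanishes on $U_j$ and is positive on every $e_i \notin U_j$. The resulting forms have the three properties.

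Let $L$ be the matrix with rows $\lambda_{j,t}$, multiplied by a positive common denominator. It is invertible with entries in $\NN$, and it maps $U_j$ onto the coordinate subspace belonging to $y_j \upto y_n$. On this subspace the first $\pi_j - 1$ rows of $ML^{-1}$ vanish, and row $\pi_j$ is a positive multiple of $\deg_{y_j}$. So $ML^{-1}$ defines a monomial preorder $\prec'$ satisfying \eqref{blocks}, and $b$ is independent for $\prec'$. Put $a_i = b^{Le_i}$. The substitution $x^m \mapsto y^{Lm}$ is injective on monomials and transforms $\prec$ into $\prec'$. It would turn a dependence relation for $a$ into one for $b$. Hence $a$ is independent for $\prec$.

{\em Necessity.} Let $a$ be independent, let $v$ be as in Theorem \ref{criterion}, and let $V$ be its valuation ring. Let $\Delta_\ell$ be the convex hull in $\Gamma_v$ of the group of all $v(a^m)$, $m \in H_\ell \cap \ZZ^s$. Then $\Delta_{r+1} = 0$. If $m \in \ZZ^s$ has level $\ell \le r$, then $m$ or $-m$ exceeds all vectors of $H_{\ell+1}$, so $v(a^m) \in \Delta_\ell \setminus \Delta_{\ell+1}$.

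For $0 \le \ell \le r$, let $P_\ell = \{z \in V \mid v(z) > \Delta_{\ell+1}\}$, a prime of $V$, and let $\p_\ell$ be its preimage in $R$. For $\ell \ge 1$, $v$ induces a valuation $v_\ell$ of $\kappa(P_{\ell-1})$ with value group $\Delta_\ell/\Delta_{\ell+1}$ and residue field $\kappa(P_\ell)$. Its restriction to $\kappa(\p_{\ell-1})$ is a valuation on $R$ with center $\p_\ell$. Let $k_\ell$ be the residue field of this restriction, and put $\tau_\ell = \trdeg(k_\ell/\kappa(\p_\ell))$.

Call $\ell$ {\em active} if $\ell \le r$ and $\p_{\ell-1} \neq \p_\ell$. In this case $h(\p_{\ell-1},\p_\ell) \ge \tau_\ell + 1$ by Lemma \ref{residual}. If $\ell \le r$ is not active, then $v_\ell$ is trivial on $\kappa(\p_{\ell-1})$ and $\tau_\ell = 0$. Put $\tau_{r+1} = 0$, and call $u \in \B$ {\em free} if $q(u)$ is not active. We claim that for $1 \le p \le r$ and $p \le q \le r+1$,
\begin{equation} \label{hall}
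\#\{u \text{ free} \mid p \le p(u),\ q(u) \le q\} \le \tau_p + \cdots + \tau_q.
\end{equation}

Fix $p$. For $p - 1 \le \ell \le r$, let $E_\ell \subseteq \kappa(P_\ell)$ be the field generated over $\kappa(\p_\ell)$ by the residues of the $a^m$ with $m \in F_p \cap H_{\ell+1} \cap \ZZ^s$. Let $T_\ell$ be its transcendence degree over $\kappa(\p_\ell)$. We have $T_{p-1} = 0$, because the $a_i$ of level at least $p$ belong to $R \setminus \p_{p-1}$. By Theorem \ref{criterion}(b), $T_r = \dim (F_p \cap H_{r+1})$. This is the number of $u$ with $p(u) \ge p$ and $q(u) = r+1$.

For $p \le \ell \le r$, put $\epsilon_\ell = 1$ if $u_\ell$ is free and $p(u_\ell) \ge p$, and $\epsilon_\ell = 0$ otherwise. If $\epsilon_\ell = 1$, then $v_\ell$ is trivial on $\kappa(\p_{\ell-1})$ but not on $E_{\ell-1}$, which contains the residue of $a^{u_\ell}$. In either case, the residue field of $v_\ell$ on $E_{\ell-1}$ contains $k_\ell E_\ell$. For an extension of valued fields, the rational rank of the quotient of the value groups plus the transcendence degree of the residue extension is at most the transcendence degree of the extension \cite[Chapter VI, \S 10.3]{Bo}. Applied to $E_{\ell-1}/\kappa(\p_{\ell-1})$, this gives $\epsilon_\ell + \trdeg(k_\ell E_\ell/k_\ell) \le T_{\ell-1}$. Therefore
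\[
\epsilon_\ell + T_\ell \le T_{\ell-1} + \tau_\ell .
\]
Summing over $p \le \ell \le \min(q,r)$ proves \eqref{hall}.

Now provide $\tau_\ell$ places at each level $\ell$. For any set of free vectors, the union of their intervals is a disjoint union of maximal intervals. Applying \eqref{hall} to each of these, we see that the union contains at least as many places as the set has elements. By Hall's marriage theorem \cite{H}, we can give the free vectors distinct places, each at a level in its own interval. Let $\sigma(u)$ be this level if $u$ is free, and let $\sigma(u) = q(u)$ otherwise. The image of $\sigma$ is the set of active levels, so $\sigma$ is a distribution. For an active $\ell$ we have $|\sigma^{-1}(\ell)| \le \tau_\ell + 1 \le h(\p_{\ell-1},\p_\ell)$.
\end{proof}

For $r = 1$ the condition says that $h(\p,\q) \ge s$ for some primes $\p \subset \q$. Thus, in any ring, the maximal length of a weighted independent sequence in the sense of \cite{KT} does not depend on the weights.

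We can now tell in which rings all rational preorders measure the Krull dimension. Here and in the next section we use the theorem of Kemper and Yengui \cite[Theorem 6]{KY} in the following form:
\begin{itemize}
\item[($*$)] If $R$ has an independent sequence of length $s$ for a rational preorder, then $\dimv R \ge s$. For a graded rational order the converse holds.
\end{itemize}

\begin{cor} \label{class}
For a ring $R$ of finite dimension $d$ the following are equivalent.
\begin{enumerate}
\item For every $s$ and every rational preorder on $s$ variables, $R$ has an independent sequence if and only if $s \le d$.
\item $\dimv R = d$, and for each $r = 1 \upto d$ there are primes $\p_0 \subsetneq \cdots \subsetneq \p_r$ with $h(\p_{r-1},\p_r) \ge d - r + 1$.
\end{enumerate}
\end{cor}

\begin{proof}
By ($*$), the part of (a) concerning $s > d$ is equivalent to $\dimv R = d$. For a preorder with $r$ rows, $\sigma(u) = \min(q(u),r)$ is a distribution whose fibers have $1 \upto 1, s-r+1$ elements. So (b) implies (a) by Theorem \ref{preorder}. Conversely, consider the $r \times d$ matrix with columns $e_1 \upto e_{r-1}, e_r \upto e_r$. Its intervals are $[1,1] \upto [r,r]$ and $d-r$ copies of $[r,r+1]$. Hence the above $\sigma$ is its only distribution, and Theorem \ref{preorder} yields the chain in (b).
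\end{proof}

\section{Rational monomial orders}

In this section we show that for an order, the distributions can be replaced by one system of inequalities between valuative dimensions. The link is the following formula, which is in the spirit of Jaffard's theory of special chains \cite{J}.

\begin{lemma} \label{valuative}
For primes $\p \subsetneq \q$ we have
\[
\dimv (R/\p)_\q = \sup \Big\{ \sum_{t=1}^n h(\q_{t-1},\q_t) \ \Big|\ \p = \q_0 \subsetneq \cdots \subsetneq \q_n = \q \Big\}.
\]
\end{lemma}

\begin{proof}
We may replace $R$ by $(R/\p)_\q$. Take a chain and integers $1 \le h_t \le h(\q_{t-1},\q_t)$. Lemma \ref{join} gives an independent sequence of length $\sum h_t$ for the rational preorder which compares $\deg_{y_1} \upto \deg_{y_n}$ in turn. So $\sum h_t \le \dimv R$ by ($*$). Conversely, let $s \le \dimv R$. By ($*$), there is an independent sequence of length $s$ for the graded lexicographic order. Theorem \ref{preorder} gives a chain whose sum is at least $s$. Add $\p$ and $\q$ to it and delete repetitions.
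\end{proof}

Let $\prec$ be a rational monomial order, so that $r = s$. Let $1 = \ell_1 < \cdots < \ell_k$ be the levels of the variables, and put $\ell_{k+1} = s+1$. The {\em block} $B_j$ is the set of variables of level $\ell_j$. Two variables lie in the same block if and only if each is smaller than a power of the other.

For $i \le j$, let $\rho_{ij}$ be the rank of the submatrix of $M$ formed by the first $\ell_{j+1}-1$ rows and the columns belonging to $B_i \cup \cdots \cup B_j$. This is the dimension of $F_{\ell_i}/(F_{\ell_i} \cap H_{\ell_{j+1}})$, so
\begin{equation} \label{rho}
\rho_{ij} = \#\{u \in \B \mid \ell_i \le p(u),\ q(u) < \ell_{j+1}\}.
\end{equation}

\begin{theorem} \label{order}
Let $R$ be an arbitrary ring and $\prec$ a rational monomial order with $k$ blocks. Then $R$ has an independent sequence with respect to $\prec$ if and only if there are primes $\p_0 \subsetneq \cdots \subsetneq \p_k$ such that the numbers $d_j = \dimv (R/\p_{j-1})_{\p_j}$ satisfy
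\[
d_i + \cdots + d_j \ge \rho_{ij} \qquad (1 \le i \le j \le k).
\]
\end{theorem}

\begin{proof}
Suppose that an independent sequence exists. Take $\sigma$ and $\p'_0 \subseteq \cdots \subseteq \p'_s$ from Theorem \ref{preorder}, and put $\p_j = \p'_{\ell_{j+1}-1}$. Let $n_j$ be the number of $u$ with $\ell_j \le \sigma(u) < \ell_{j+1}$. By \eqref{rho} and (i), $n_i + \cdots + n_j \ge \rho_{ij}$. In particular $n_j \ge 1$, so $\p_{j-1} \neq \p_j$. Lemma \ref{valuative} gives $d_j \ge n_j$, and the inequalities follow.

Conversely, suppose that the $\p_j$ are given. By Lemma \ref{valuative}, we can refine the chain to $\q_0 \subsetneq \cdots \subsetneq \q_n$ and choose integers $1 \le h_t \le h(\q_{t-1},\q_t)$ with $\sum_{t \in S_j} h_t \ge \min(d_j,s)$. Here $S_j$ is the set of $t$ with $\p_{j-1} \subsetneq \q_t \subseteq \p_j$. Since $\rho_{ij} \le s$, we have
\begin{equation} \label{supply}
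\sum_{t \in S_i \cup \cdots \cup S_j} h_t \ge \rho_{ij}.
\end{equation}

We build a distribution by the ``earliest deadline first'' rule of scheduling theory. For $t = 1 \upto n$, as long as some vectors of $\B$ are unassigned, carry out the following step. Let $\pi_t$ be the least $q(u)$ among the unassigned vectors. From the unassigned vectors with $p(u) \le \pi_t$, take the $h_t$ with the least $q(u)$, or all of them if there are fewer, and put $\sigma(u) = \pi_t$ for those taken. Step $t$ assigns $u_{\pi_t}$, so the $\pi_t$ increase strictly and (i) and (ii) hold.

We show by induction on $j$ that every $u$ with $q(u) < \ell_{j+1}$ is assigned by a step in $S_1 \cup \cdots \cup S_j$. Call such vectors {\em urgent}, and suppose that an urgent vector $u^*$ is left over. Then all steps in $S_1 \cup \cdots \cup S_j$ are carried out, and they have $\pi_t < \ell_{j+1}$. Call one of these steps {\em slack} if it assigns fewer than $h_t$ urgent vectors.

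If no step is slack, put $i = 1$. Otherwise let $t$ be the last slack step, and define $i \ge 2$ by $\ell_{i-1} \le \pi_t < \ell_i$. Urgent vectors are taken first, so those remaining after step $t$ have $p(u) > \pi_t$, that is, $p(u) \ge \ell_i$. As $u^*$ is among them, $i \le j$. By the induction hypothesis for $i-1$, every step $t'$ after $S_{i-1}$ has $\pi_{t'} \ge \ell_i$. Hence $t \in S_1 \cup \cdots \cup S_{i-1}$.

In both cases, no step in $S_i \cup \cdots \cup S_j$ is slack, and these steps assign only urgent vectors with $p(u) \ge \ell_i$. By \eqref{rho} and \eqref{supply}, they assign all such vectors, including $u^*$. This contradiction completes the induction.

For $j = k$ we see that $\sigma$ is defined on all of $\B$. Put $\p'_0 = \q_0$. For $1 \le \ell \le s$, put $\p'_\ell = \q_t$, where $t$ is the last step with $\pi_t \le \ell$. Then $\sigma$ and the $\p'_\ell$ satisfy the condition of Theorem \ref{preorder}.
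\end{proof}

\begin{ex}
Let $\prec$ be a product of graded rational orders on groups of $s_1 \upto s_k$ variables, as is usual in elimination theory. Then $\rho_{ij} = s_i + \cdots + s_j$, and the condition reads
\[
\dimv (R/\p_{j-1})_{\p_j} \ge s_j \qquad (j = 1 \upto k).
\]
The blocks alone do not determine the condition. The matrices
\[
\begin{pmatrix} 1&1&0 \\ 1&0&0 \\ 0&0&1 \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix} 1&1&0 \\ 0&0&1 \\ 1&0&0 \end{pmatrix}
\]
both have the blocks $\{x_1,x_2\}$ and $\{x_3\}$. The first asks for a chain $\p_0 \subsetneq \p_1 \subsetneq \p_2$ with $d_1 \ge 2$, and the second for one with $d_1 + d_2 \ge 3$.
\end{ex}

It turns out that the theorems of Lombardi and of Kemper and Yengui extend to no further preorder. For two variables this follows from the examples in \cite{KY}.

\begin{cor}
Let $\prec$ be a monomial preorder on $s$ variables.
\begin{enumerate}
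\item The rings with an independent sequence are exactly those with $\dim R \ge s$ if and only if $\prec$ is lexicographic for some numbering of the variables.
\item They are exactly those with $\dimv R \ge s$ if and only if $\prec$ is a graded rational order.
\end{enumerate}
\end{cor}

\begin{proof}
Only the necessity has to be shown. Let $W$ be a valuation domain whose value group is $\ZZ^s$, ordered lexicographically. Then $\dim W = \dimv W = s$, so in both cases $W$ has an independent sequence. The valuation ring of any valuation on $W$ is a localization of a quotient of $W$. Hence its residue field is that of its center, and its value group is some $\ZZ^n$, ordered lexicographically. Theorem \ref{criterion} now shows that $N = 0$ and that $\prec$ is given by an integer matrix. So $\prec$ is a rational order, with $k$ blocks, say.

Put $R_0 = \QQ$ and $R_j = R_{j-1} + zK(y_1 \upto y_s)[z]_{(z)}$, where $K$ is the fraction field of $R_{j-1}$ and $z,y_1 \upto y_s$ are new indeterminates. The second summand $\mathfrak n$ is the least nonzero prime of $R_j$, and $R_j/\mathfrak n = R_{j-1}$. Lemma \ref{residual}, applied to the $z$-adic valuation, gives $h(0,\mathfrak n) > s$. So the primes of $R_j$ form a chain of length $j$, and every step of this chain has valuative dimension greater than $s$. By Theorem \ref{order}, $R_j$ has an independent sequence if and only if $j \ge k$.

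In case (a), the ring $R_k$ shows that $k = s$, which means that $\prec$ is lexicographic. In case (b), the ring $R_1$ shows that $k = 1$, which means that $\prec$ is graded.
\end{proof}

\section{Irrational weights}

In this section we consider the order $\prec_w$ given by one row $w = (w_1 \upto w_s)$ of positive real numbers which are linearly independent over $\QQ$. Every irrational preorder on two variables has this form. A valuation $v$ is called {\em real} if $\Gamma_v \subseteq \RR$.

\begin{lemma} \label{real}
A sequence $a_1 \upto a_s$ is independent with respect to $\prec_w$ if and only if $v(a_i) = w_i$, $i = 1 \upto s$, for some real valuation $v$ on $R$.
\end{lemma}

\begin{proof}
Sufficiency follows from Theorem \ref{criterion}. For the converse, take $v$ from that theorem. Let $\Delta$ be the smallest convex subgroup of $\Gamma_v$ containing $v(a_1)$, and let $\Delta'$ be the largest one not containing it. Embed the archimedean group $\Delta/\Delta'$ into $\RR$ so that $v(a_1)$ goes to $w_1$. For $c \in R$, let $v'(c)$ be the image of $v(c)$ if $v(c) \in \Delta$, and $\infty$ otherwise. This is a real valuation on $R$. For positive integers $m,n$ we have $nv(a_i) > mv(a_1)$ if and only if $nw_i > mw_1$. Hence $v'(a_i) = w_i$.
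\end{proof}

So the $w_i$ must be values of elements of $R$. In two variables it is enough that they are values of fractions. The element $e$ in the following proof imitates the idempotent in Shilov's idempotent theorem.

\begin{theorem} \label{two}
Let $\alpha > 0$ be irrational. A ring $R$ has an independent pair with respect to $\prec_{(1,\alpha)}$ if and only if $1, \alpha \in \Gamma_v$ for some real valuation $v$ on $R$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{real}. Suppose that $v$ exists but that there is no independent pair. We may assume that $R$ is a domain and that $v$ has support $0$. We will show that every positive $\gamma \in \Gamma_v$ has a positive integer multiple in $v(R)$. Then there are $a_1,a_2 \in R$ with $v(a_2) = \alpha v(a_1) > 0$, and after rescaling $v$ this contradicts Lemma \ref{real}.

Write $\gamma = v(b) - v(c)$ with nonzero $b,c \in R$ and $v(c) > 0$. Choose positive integers $i,j$ such that $\beta = i\alpha/j$ satisfies $1 < \beta < v(b)/v(c)$. The pair $c,b$ is dependent for $\prec_{(1,\beta)}$, since otherwise $c^i,b^j$ would be independent for $\prec_{(1,\alpha)}$ by Lemma \ref{real}. Dividing a dependence relation by its least term, we get
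\begin{equation} \label{gap}
1 = \sum r_{kl}\, c^k b^l,
\end{equation}
where $r_{kl} \in R$ and the sum runs over finitely many $(k,l) \in \ZZ^2$ with $k + l\beta > 0$. Choose positive integers $m,n$ with $m/n$ so close to $\beta$ that $1 < m/n < v(b)/v(c)$ and $nk + ml > 0$ for all these $(k,l)$. Put $y = b^n/c^m$, so that $v(y) > 0$.

The element $c$ is invertible in $R[y,y^{-1}]$. Otherwise, some valuation $v'$ of the fraction field would be nonnegative on this ring and positive on $c$. Then $v'(y) = 0$ and $n v'(c^kb^l) = (nk+ml)v'(c) > 0$, contrary to \eqref{gap}.

Write $1 = c\sum_{\nu \in \ZZ} r_\nu y^\nu$ with $r_\nu \in R$, and put $e = c \sum_{\nu<0} r_\nu y^\nu$. Since $1 - e \in cR[y]$, we have $v(e) = 0$. The element $z = ey = y - (1-e)y$ lies in both $R[y^{-1}]$ and $R[y]$. So it lies in every valuation overring of $R$ and is integral over $R$. As $z \in R[c^{-1}]$, there is $t \ge 1$ with $c^t R[z] \subseteq R$. Since $m > n$, the element $c^{t(m-n)}z^t$ belongs to $R$. Its value is
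\[
t(m-n)v(c) + t\big(nv(b) - mv(c)\big) = tn\gamma. \qedhere
\]
\end{proof}

For instance, a valuation domain with value group $\ZZ + \ZZ\sqrt2 \subset \RR$ has an independent pair for $\prec_{(1,\alpha)}$ exactly when $\alpha \in \QQ(\sqrt2)$. Together with Theorem \ref{preorder}, Theorem \ref{two} settles all preorders on two variables. It has no analogue in more variables.

\begin{prop} \label{three}
For every $s \ge 3$ there are a domain $R$ and rows $w,w'$ as above, whose entries generate the same subgroup of $\RR$, such that $R$ has an independent sequence for $\prec_w$ but none for $\prec_{w'}$.
\end{prop}

\begin{proof}
Let $G \subset \RR$ be a number field of degree $s-1$, with a $\QQ$-basis of positive numbers $g_1 \upto g_{s-1}$. Let $\theta$ be transcendental with $0 < \theta < g_{s-1}$, and put
\[
w = (g_1 \upto g_{s-1},\theta), \qquad w' = (g_1 \upto g_{s-2},g_{s-1}-\theta,\theta).
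\]
Let $K = {\mathbb C}((t^G))$ be the field of Hahn series, which is algebraically closed. Let $v_K$ be its valuation, $V$ its valuation ring, and $R = V[T]$. The valuation $\sum c_iT^i \mapsto \min_i (v_K(c_i) + i\theta)$ shows that $t^{g_1} \upto t^{g_{s-1}},T$ is independent for $\prec_w$.

Suppose that a real valuation $v$ on $R$ takes the values $w'_1 \upto w'_s$ on elements of $R$. Its restriction to $V$ either takes only the values $0$ and $\infty$, or equals $\lambda v_K$ for some $\lambda > 0$. The rational rank of $v$ is at least $s$. It exceeds that of the restriction by at most one, and only if the image of $T$ is transcendental. Hence the restriction is $\lambda v_K$, the support of $v$ is $0$, and $\QQ\Gamma_v = G \oplus \QQ\theta$.

Write $\lambda = g + c\theta$ with $g \in G$ and $c \in \QQ$. For $g' \in G \setminus \QQ$, the relation $\lambda g' \in G \oplus \QQ\theta$ forces $cg' \in \QQ$, so $c = 0$. Thus $v(K^*) = G$.

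If $z,z' \in K$ and $v(T-z) \ne v(T-z')$, the smaller of the two values equals $v(z-z') \in G$. So at most one number outside $G$ occurs among the values $v(T-z)$. Every nonzero $a \in R$ splits into linear factors over $K$. Therefore the coefficients of $\theta$ in the values $v(a)$ are nonnegative multiples of one number. But this coefficient is $-1$ in $w'_{s-1}$ and $1$ in $w'_s$. By Lemma \ref{real}, there is no independent sequence for $\prec_{w'}$.
\end{proof}

\section{Independent sequences in an ideal}

In this last section we return to Noetherian rings and answer the question raised before \cite[Proposition 2.9]{KT}. That proposition gives part (b) below, and \cite[Theorem 1.9]{KT} gives part (a) for one integral weight sequence at a time.

\begin{theorem} \label{ideal}
Let $J$ be an ideal of a Noetherian ring $R$.
\begin{enumerate}
\item If $s \le \dim R/0:J^\infty$, some sequence $a_1 \upto a_s \in J$ is independent with respect to all monomial preorders.
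\item If $s > \dim R/0:J^\infty$, all sequences $a_1 \upto a_s \in J$ are dependent with respect to all monomial preorders.
\end{enumerate}
\end{theorem}

\begin{proof}
(b) For an independent sequence in $J$, the support of the valuation in Theorem \ref{criterion} does not contain $J$. So it contains $0:J^\infty$, and the sequence is independent in $R/0:J^\infty$. Now apply Theorem \ref{bounds}.

(a) There is a minimal prime $\p$ over $0:J^\infty$ with $\dim R/\p \ge s$, and $J \not\subseteq \p$. Passing to $R/\p$, we may assume that $R$ is a domain and $J \ne 0$. Choose a prime $P$ of height $s$ and $0 \ne c \in J \cap P$. Extend $c$ by $b_2 \upto b_s \in R$ to a system of parameters of $R_P$, and put $b_1 = c - b_2 - \cdots - b_s$. Then $b_1 \upto b_s$ is a system of parameters with sum $c$. By Proposition \ref{ara}, it is independent in $R_P$ for every preorder. We claim that $a_i = cb_i \in J$ has the desired property.

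Let $\prec$ be given by $M$, and let $x_j$ be a minimal variable. The columns $2Me_i - Me_j$ are lexicographically positive, so they define a monomial preorder $\prec'$ on $y_1 \upto y_s$, for which $y_j$ is a minimal variable. Put $Y = y_1 + \cdots + y_s$ and $\lambda = \ini_{\prec'}(Y)$. Then $\ini_{\prec'}(y_iY) = y_i\lambda$ is homogeneous of degree $2Me_i$ for the grading given by the new matrix.

Suppose that $f(a) = 0$ and that $f_0 = \ini_\prec(f)$ has an invertible coefficient. Then $g = f(y_1Y \upto y_sY)$ vanishes at $b$, and $g$ is the sum of the homogeneous polynomial $g_0 = f_0(y_1\lambda \upto y_s\lambda)$ and of terms of higher degree. The substitution $x_i \mapsto y_i\lambda$ is injective on $\kappa(P)[X]$, because it sends a form $F$ of ordinary degree $d$ to the form $\lambda^dF(y)$ of degree $2d$. Hence $g_0$ has a coefficient outside $P$, and $g_0 = \ini_{\prec'}(g)$. This contradicts the independence of $b$ in $R_P$.
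\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Abhyankar, S.: \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78}, 321--348 (1956)

\bibitem{Be} Bergman, G.~M.: \emph{The logarithmic limit-set of an algebraic variety}, Trans. Amer. Math. Soc. \textbf{157}, 459--469 (1971)

\bibitem{BS} Bieri, R., Strebel, R.: \emph{A geometric invariant for modules over an abelian group}, J. Reine Angew. Math. \textbf{322}, 170--189 (1981)

\bibitem{Bo} Bourbaki, N.: \emph{Commutative Algebra, Chapters 1--7}, Springer-Verlag, Berlin (1989)

\bibitem{H} Hall, P.: \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10}, 26--30 (1935)

\bibitem{J} Jaffard, P.: \emph{Th\'eorie de la dimension dans les anneaux de polyn\^omes}, Gauthier-Villars, Paris (1960)

\bibitem{KT} Kemper, G., Trung, N.~V.: \emph{Krull dimension and monomial orders}, J. Algebra \textbf{399}, 782--800 (2014), arXiv:1303.3937

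\bibitem{KTV} Kemper, G., Trung, N.~V., Van Anh, N.~T.: \emph{Toward a theory of monomial preorders}, Math. Comp. \textbf{87}, 2513--2537 (2018), arXiv:1608.03725

\bibitem{KY} Kemper, G., Yengui, I.: \emph{Valuative dimension and monomial orders}, J. Algebra \textbf{557}, 278--288 (2020); numbering as in arXiv:1906.12067

\bibitem{L} Lombardi, H.: \emph{Dimension de Krull, Nullstellens\"atze et \'evaluation dynamique}, Math. Z. \textbf{242}, 23--46 (2002)

\bibitem{LNY} Lombardi, H., Neuwirth, S., Yengui, I.: \emph{Valuative dimension, constructive points of view}, J. Algebra \textbf{647}, 206--229 (2024)

\bibitem{NR} Northcott, D.~G., Rees, D.: \emph{Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. \textbf{50}, 145--158 (1954)

\end{thebibliography}

\end{document}
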